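\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mE}{\mathcal E}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Convergence to SPDEs in all subcritical dimensions under sharp tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_t+P(x,D)$, with $P$ elliptic of order $\m$, perturbed by the random potential $\eps^{-d/2}q(x/\eps)$. For Gaussian $q$ and $d<\m$, Bal proved convergence to a Stratonovich equation driven by spatial white noise. We prove convergence in the whole subcritical range $d<2\m$, with a deterministic counterterm when $d\ge\m$. The potential may be any centered finite-range function of independent variables whose tail is $o(s^{-p})$ for some $p>2$ with $p\ge p_*$. Here $p_*=2d/(2\m-d)$ on the torus, and $p_*=2d\m/(2\m-d)$ for differential operators on $\Rm^d$. The operator may have any order, and divergence form operators with measurable coefficients are allowed for $d\le3$.

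Neither restriction can be weakened in general. For the Laplacian and i.i.d.\ potentials bounded from below, the tail condition is necessary and sufficient, with $p_*=4$ on $\Rm^2$, $p_*=6$ on $\Tm^3$ and $p_*=12$ on $\Rm^3$.
\end{abstract}

\paragraph{keywords:} Equations with random coefficients, parabolic Anderson model, Duhamel expansion, renormalization, heavy tails

\paragraph{AMS:} 35R60, 60H15, 60H17, 60F17.

\section{Introduction}

Let $\X$ be $\Rm^d$ or the unit torus $\Tm^d$. We study the equation
\begin{equation}\label{eq:main}
\partial_tu_\eps+P(x,D)u_\eps-q_\eps u_\eps+C_\eps u_\eps=0,\qquad
u_\eps(0)=u_0,\qquad q_\eps(x)=\eps^{-\frac d2}q\Big(\frac x\eps\Big),
\end{equation}
in which $P$ is elliptic of order $\m$, $q$ is a centered random field, and $C_\eps$ is a deterministic counterterm. For $d<\m$, $q$ Gaussian and $C_\eps=0$, Bal \cite{B} proved that $u_\eps$ converges in law to the Stratonovich solution of
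\begin{equation}\label{eq:spde}
\partial_tu+P(x,D)u-\sigma u\dot W=0,\qquad
\sigma^2=\int_{[0,1)^d}\int_{\Rm^d}\E\{q(x)q(y)\}\,dy\,dx,
\end{equation}
where $\dot W$ is spatial white noise. Our purpose is to determine the dimensions and the potentials for which such a limit exists. Theorem \ref{thm:conv} gives convergence for all $d<2\m$ under a tail condition on $q$. Theorem \ref{thm:sharp} shows that both conditions are sharp.

Let $G_t(x,y)$ be the kernel of $e^{-tP}$, assumed real, symmetric and continuous. Set $\alpha=d/\m$, $\m'=\m/(\m-1)$ and
\[
g^\nu_t(x)=t^{-\alpha}\big(1+t^{-\frac1\m}|x|\big)^{-d-\nu},\qquad
\varrho_t(x)=t|x/t|^{\m'},\qquad \Gamma_t=g^\nu_te^{-c\varrho_t},
\]
where $c\ge0$, and $c>0$ is allowed only if $\m>1$. We assume that there is a non-integer $\beta$, with $(d-\m)_+<\beta<\nu\wedge\m$, such that for $t\le1$ and $|h|\le t^{1/\m}$,
\begin{equation}\label{eq:H}
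\begin{aligned}
t|\partial_tG_t(x,y)|+\sum_{|a|<\beta}t^{\frac{|a|}\m}|\partial_x^aG_t(x,y)|&\le C_0\Gamma_t(x-y),\\
\sum_{|a|=\lfloor\beta\rfloor}|\partial_x^aG_t(x+h,y)-\partial_x^aG_t(x,y)|&\le C_0|h|^{\beta-\lfloor\beta\rfloor}t^{-\frac\beta\m}\Gamma_t(x-y).
\end{aligned}
\end{equation}
These pointwise bounds are stronger than the integrated ones of \cite{B}. They hold for $(-\Delta)^{\m/2}$ and for symmetric elliptic differential operators with smooth coefficients; see the end of section \ref{sec:conv}. We also admit $P=-\nabla\cdot A\nabla$ for $d\le3$, with $A$ symmetric, measurable, bounded and uniformly elliptic, although $\beta>d-\m$ may then fail.

We call $q$ \emph{Gaussian} if it is a stationary centered Gaussian field with continuous paths and integrable covariance. We say that $q$ has \emph{finite range} if $\E q(x)=0$ and
\[
q(x+k)=F\big(x,(\omega_{k+j})_{|j|\le R}\big),\qquad x\in[0,1)^d,\quad k\in\Zm^d,
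\]
where $F$ is measurable and the $\omega_k$ are i.i.d.\ in any measurable space. With $\bar q=\sup_{[0,1)^d}|q|$, the tail condition is
\begin{equation}\label{eq:tail}
\lim_{s\to\infty}s^p\,\P(\bar q>s)=0\quad\text{for some $p>2$ with $p\ge p_*$}.
\end{equation}
It holds if $\E\bar q^{\,p}<\infty$. We always take $d<2\m$ and work in one of three settings.
\begin{itemize}
\item[(A)] $\X=\Rm^d$ and $c>0$. The field $q$ is Gaussian, or has finite range and satisfies \eqref{eq:tail} with $p_*=2d\m/(2\m-d)$.
\item[(B)] $\X=\Tm^d$ and $c=0$. The field $q$ has finite range and satisfies \eqref{eq:tail} with $p_*=2d/(2\m-d)$.
\item[(C)] $\X=\Rm^d$, $c=0$ and $d<\m$. The field $q$ is Gaussian, or is bounded and has finite range.
\end{itemize}
On the torus, $1/\eps$ is an integer, $k$ runs over $\Zm^d/\eps^{-1}\Zm^d$, and $x-y$ is represented in $[-\frac12,\frac12)^d$.

In each setting, the fundamental solution of \eqref{eq:main} converges in law, and the limit depends on $q$ only through $\sigma$. The counterterm is a differential operator of order at most $d-\m$, and vanishes when $d<\m$. We construct it in section \ref{sec:duh}. Section \ref{sec:mom} estimates the terms of the Duhamel expansion, section \ref{sec:sum} shows that finitely many of them control the solution, and section \ref{sec:conv} contains the main results.

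\medskip

For $d=1$ and $\m=2$, mixing potentials were treated in \cite{PP}. Beyond $d<\m$, equation \eqref{eq:spde} has to be renormalized. This was done for the Laplacian on $\Rm^2$ and $\Rm^3$ by Hairer and Labb\'e \cite{HL2,HL3}. Ferdinand, Mackowiak and Minguella \cite{FMM} recently covered the full subcritical regime for Gaussian noise and fractional Laplacians of order at most $2$, on the torus and, with a mass, on $\Rm^d$. The general theories \cite{CH,Du} allow non-Gaussian noise with cumulant bounds of high order, and \cite{BSS} allows regular variable coefficients. For the critical case $d=4$, $\m=2$, at weak coupling, see \cite{DS,GR}.

The closest results with few moments concern the two-dimensional lattice model. Chouk, Gairing and Perkowski \cite{CGP} need $p>6$ moments on the torus, and Martin and Perkowski \cite{MP}, who also allow a nonlinearity, need $p>14$ on $\Zm^2$. It is suggested in \cite{CGP} that any $p>2d/(4-d)$ should suffice for $d\le3$. In the continuum model \eqref{eq:main} we confirm this exponent on $\Tm^2$ and $\Tm^3$, and find that it doubles on $\Rm^2$ and $\Rm^3$. We do not treat the endpoint $p=2$, general mixing potentials, or kernels with polynomial tails on $\Rm^d$ for $d\ge\m$.

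Several ideas below are borrowed. The induction that bounds fluctuations by a Poincar\'e inequality and means by the choice of counterterm comes from \cite{LOTT,HS}. The doubling argument in section \ref{sec:sum} is a form of Lyons' extension theorem \cite{L} and of the non-commutative sewing lemma \cite{FPM}. Time-dependent weights are used as in \cite{HL2,HL3}, and the three-point inequality as in \cite{BJ,BHJ}.

\section{Duhamel expansions and counterterms}\label{sec:duh}

We identify operators with their kernels. Inequalities between kernels are pointwise, and $\Gamma_t$ stands for $\Gamma_t(x-y)$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\jp x=1+|x|$. A dyadic number is a power of $2$, and $\theta$ is a positive exponent that may vary. When $c>0$, we allow $c$ to be lowered finitely many times. Thus in $\Gamma_t(x)$ we may change $t$ by a bounded factor and $x$ by $O(t^{1/\m})$.

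Write $g=g^\nu$. Since $g_t(x)=t^{\nu/\m}(t^{1/\m}+|x|)^{-d-\nu}$, we have $g_s(x)\wedge g_t(y)\lesssim g_{s+t}(x+y)$. Moreover, $\varrho$ is convex and homogeneous of degree one in $(t,x)$, hence subadditive. This gives the three-point inequality
\begin{equation}\label{eq:3p}
\Gamma_s(x-z)\Gamma_t(z-y)\lesssim\Gamma_{s+t}(x-y)\big(g_s(x-z)+g_t(z-y)\big),
\end{equation}
with a constant independent of $c$. In particular, $\Gamma_s*\Gamma_t\lesssim\Gamma_{s+t}$.

Let $V$ be a potential, and let $C^{(j)}$, $j\ge2$, be differential operators of order less than $\beta$ with bounded coefficients, finitely many of them nonzero. Set $D_1=V$, $D_j=-C^{(j)}$ and
\[
K^{(0)}_t=G_t,\qquad K^{(n)}_t=\sum_{j=1}^n\int_0^tG_{t-s}D_jK_s^{(n-j)}\,ds,\qquad S_t=\sum_{n\ge0}K^{(n)}_t .
\]
Then $K_t^{(n)}$ is the sum of the \emph{words} $\int_{s_0+\dots+s_l=t}G_{s_0}D_{j_1}G_{s_1}\cdots D_{j_l}G_{s_l}$ with $j_1+\dots+j_l=n$. The series $S$, whose convergence is checked in section \ref{sec:sum}, is the fundamental solution of $\partial_t+P-V+\sum_jC^{(j)}$. Splitting the time simplex and telescoping the words give
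\begin{align}
K^{(n)}_{t+s}&=\sum_{j=0}^nK_t^{(j)}K_s^{(n-j)},\label{eq:chen}\\
K^{(n)}_t[V]-K^{(n)}_t[V']&=\sum_{j=0}^{n-1}\int_0^tK^{(j)}_{t-s}[V']\,(V-V')\,K^{(n-1-j)}_s[V]\,ds,\label{eq:res}
\end{align}
where the counterterms for $V$ and $V'$ are the same.

\paragraph{Truncation and mollification.}
Let $\kappa_0=1-\alpha/2$ and $\mu_0=\frac d2\wedge\m\kappa_0$. Suppose that $q$ has finite range and is unbounded. Since $p>2$ and $p\ge d/(\m\kappa_0)$, we have $\mu_0(p-1)>d/2$. We may therefore fix $2<p_0<p$, $0<\mu<\mu'<\mu_0$ and $v>1$ such that
\[
\mu(p_0-1)>d/2,\qquad 2v\le p_0,\qquad v\mu<\mu'.
\]
Set $H=\eps^{-\mu}$, $\eta=\eps^{\mu'-v\mu}$, $\kappa'=\kappa_0-\mu'/\m>0$ and
\[
V_\eps(x)=\eps^{-\frac d2}\big(q1_{|q|\le H}-\E\{q1_{|q|\le H}\}\big)(x/\eps).
\]
If $q$ is Gaussian or bounded, set instead $V_\eps=q_\eps$, $\eta=0$, $p_0=3$ and $\kappa'=\kappa$, with $\kappa$ as below. We also include the value $\eps=0$, for which $V_0=\sigma\dot W$ and $\eta=0$.

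Fix $\kappa\in[\kappa',\kappa_0)$ so close to $\kappa_0$ that $\m(1-2\kappa)<\beta$ (or $<2$ for $-\nabla\cdot A\nabla$) and that, for all $n\ge2$ and all multi-indices $a$,
\begin{equation}\label{eq:orders}
|a|<\m(1-n\kappa)\iff|a|\le\m(1-n\kappa_0).
\end{equation}
Define
\[
\lambda(t)=t^\kappa\vee\eta t^{\kappa'},\qquad \pi_n(t)=t^{2\kappa}\lambda(t)^{n-2}\quad(n\ge2).
\]
The function $\pi_n$ is the maximum of two powers of $t$. Let $e_n(\tau)\in\{n\kappa,\,2\kappa+(n-2)\kappa'\}$ be the exponent of the one that is larger at $\tau$, so that
\begin{equation}\label{eq:gauge}
\pi_n(\tau)(t/\tau)^{e_n(\tau)}\le\pi_n(t)\qquad\text{for all }t>0 .
\end{equation}
By avoiding countably many $\kappa$, we ensure that $\m(1-e_n(\tau))$ is never an integer.

Let $\rho\ge0$ be an even test function of integral one, $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ and $\rho_0=\delta$. We shall expand around the potentials
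\[
V=V_{\eps,\ell}=\rho_\ell*V_\eps,\qquad \eps,\ell\in[0,1],\quad\eps+\ell>0 .
\]
Let $\tau_0$ be the dyadic number with $\tau_0\le(\eps\vee\ell)^\m<2\tau_0$. For all $r<\infty$,
\begin{equation}\label{eq:V}
\|V(x)\|_{p_0}\lesssim\tau_0^{\kappa-1},\qquad\|V(x)\|_r\lesssim\lambda(\tau_0)/\tau_0 .
\end{equation}
This is immediate for Gaussian fields and for $\ell\le\eps$. Otherwise $V(x)$ is a sum of $O((\ell/\eps)^d)$ centered, finitely dependent terms. Rosenthal's inequality then gives the bounds $\ell^{-d/2}$ and $\ell^{-d/2}+H\eps^{d/2}\ell^{-d}\le\ell^{-d/2}+\eta\ell^{-d/2-\mu'}$, respectively.

\paragraph{Local approximation of kernels.}
Let $e$ be one of the exponents $e_n(\tau)$. To a kernel $B$ with $|B|\le\Gamma_\tau$ we associate
\[
\mL_eB=\sum_{|a|<\m(1-e)}b_a(x)\partial^a,\qquad b_a(x)=\frac1{a!}\int B(x,y)(y-x)^a\,dy,\qquad|b_a|\lesssim\tau^{\frac{|a|}\m}.
\]
We use two variants of this definition.
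\begin{itemize}
\item For $P=(-\Delta)^{\m/2}$, our kernels $B$ are invariant under translation of $(x,y)$ by $\eps\Zm^d$, with $\eps^\m\le2\tau$ (under all translations if $\eps=0$). We replace $b_a$ by its mean, which vanishes for odd $|a|$ when $B$ is symmetric.
\item For $P=-\nabla\cdot A\nabla$, we keep only the term $a=0$.
\end{itemize}
In both variants, all the kernels and counterterms below are symmetric, by induction. Lemma \ref{lem:loc} shows that, for $e<1$, there is $\gamma\in(\m(1-e),\m)$ such that
\begin{equation}\label{eq:loc}
|G_s(B-\mL_eB)G_{s'}|\lesssim\Big(\frac\tau{s\wedge s'}\Big)^{\frac\gamma\m}\Gamma_{s+s'},\qquad\tau\le s,s'\le1 .
\end{equation}
Set $I_t(D)=\int_0^tG_{t-s}DG_s\,ds$ and, for dyadic $t,\tau\le1$,
\[
\mE_{t,\tau}B=1_{\tau\le t}\sum_{i=0}^{t/\tau-1}G_{t-(i+1)\tau}BG_{i\tau}-\frac1\tau I_t(\mL_eB).
\]

\begin{lemma}\label{lem:E}
If $|B|\le\Gamma_\tau$, then $|\mE_{t,\tau}B|\lesssim(t/\tau)^e\,(\frac t\tau\wedge\frac\tau t)^\theta\,\Gamma_t$.
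\end{lemma}

\begin{proof}
For $\tau>t$, \eqref{eq:H} gives the bound $\sum_a(t/\tau)^{1-|a|/\m}\Gamma_t$, and $1-|a|/\m>e$. Let $\tau\le t$. If $e>1$, then $\mL_e=0$ and the bound $(t/\tau)\Gamma_t$ suffices.

If $e<1$, compare the $i$th term of the sum with the part $i\tau<s<(i+1)\tau$ of the integral. The first and last terms and parts are $O(\Gamma_t)$. For the others, the bound on $\partial_tG$ lets us replace $G_{t-(i+1)\tau}BG_{i\tau}$ by $G_{t-s}BG_s$, with an error $O(\frac{\tau}{s\wedge(t-s)}\Gamma_t)$, and then \eqref{eq:loc} applies. The total is at most a constant times
\[
\Big(1+\frac1\tau\int_\tau^t(\tau/s)^{\frac\gamma\m}ds\Big)\Gamma_t\lesssim(t/\tau)^{1-\frac\gamma\m}\Gamma_t,
\]
and $1-\gamma/\m<e$.
\end{proof}

\paragraph{The counterterms.}
Let $n\ge2$ and suppose that $C^{(j)}$ is known for $j<n$. Let $M^0_t$ be the expectation of the sum of the words of $K_t^{(n)}$ other than the one-letter word. Then $M_t:=\E K_t^{(n)}=M^0_t-I_t(C^{(n)})$. By \eqref{eq:chen}, both $M$ and $M^0$ satisfy
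\begin{equation}\label{eq:cocycle}
M_{t+s}=M_tG_s+G_tM_s+B_{t,s},\qquad B_{t,s}=\sum_{j=1}^{n-1}\E\{K_t^{(j)}K_s^{(n-j)}\}.
\end{equation}
Set $B_{\tau_0}=M^0_{\tau_0}$, and $B_\tau=B_{\tau/2,\tau/2}$ for dyadic $\tau>\tau_0$. These kernels involve only the earlier counterterms. We define
\begin{equation}\label{eq:C}
C^{(n)}=\sum_{\tau_0\le\tau\le1}\frac1\tau\,\mL_{e_n(\tau)}B_\tau\qquad(\tau\text{ dyadic}).
\end{equation}
This vanishes for $n>1/\kappa'$, and for all $n$ if $d<\m$. Iterating \eqref{eq:cocycle} with $s=t$ gives, for dyadic $t\in[\tau_0,1]$,
\begin{equation}\label{eq:mean}
M_t=\sum_{\tau_0\le\tau\le1}\mE_{t,\tau}B_\tau,\qquad\text{with }e=e_n(\tau).
\end{equation}

\section{Moments of the Duhamel terms}\label{sec:mom}

We need a Poincar\'e inequality in which large values of $q$ enter only through $\eta$. In the truncated case, let $\frac1u=\frac12-\frac{\mu'}d$.

\begin{lemma}\label{lem:poinc}
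Let $F$ be a polynomial functional of $V_\eps$. In the finite-range case, let a superscript $k$ denote replacement of $\omega_k$ by an independent copy, and assume that $F-F^k=\int\Phi_k\,(V_\eps-V_\eps^k)\,dz$. In the Gaussian case, including $\eps=0$, let $\Phi_k(z)=\Phi(z)$ be the derivative of $F$ with respect to $V_\eps(z)$. For each $r\ge2$ there is $r_1<\infty$ such that, if $\sup_k\|\Phi_k(z)\|_{r_1}\le f(z)$, then
\[
\|F-\E F\|_2\lesssim\|f\|_{L^2},\qquad\|F-\E F\|_r\lesssim\|f\|_{L^2}+\eta\|f\|_{L^u}.
\]
When $\eta=0$, we may take $r_1=r$, and the constant is $O(\sqrt r)$.
\end{lemma}

\begin{proof}
In the Gaussian case, the covariance operator of $V_\eps$ is bounded on $L^2$, uniformly in $\eps$. The Gaussian Poincar\'e inequality in $L^r$ gives $\|F-\E F\|_r\le C\sqrt r\,\big\|\|\Phi\|_{L^2}\big\|_r$, and we conclude by Minkowski's inequality.

In the finite-range case we use the moment Efron--Stein inequality \cite[Theorem 2]{BBLM}, in the form
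\[
\|F-\E F\|_r\le C\sqrt r\,\Big\|\sum_k|F-F^k|^2\Big\|_{r/2}^{1/2}.
\]
We have $|V_\eps-V^k_\eps|\le\eps^{-d/2}Y_k1_{Q_k}$, where the $Q_k$ are cubes of side $O(\eps)$ with bounded overlap, and the $Y_k$ are finitely dependent and bounded in $L^{p_0}$. Hence $|F-F^k|\le a_kA_kY_k$, with $a_k=\eps^{-d/2}\int_{Q_k}f$ and $\|A_k\|_{r_1}\le1$. Also $\sum a_k^2\lesssim\|f\|_{L^2}^2$. For bounded $q$, Minkowski's inequality concludes.

Otherwise $Y_k\lesssim H$. Let $v'$ be conjugate to $v$, take $r_1=rv'$, and use $A_k^2Y_k^2\le A_k^{2v'}+Y_k^{2v}$. The sum $\sum a_k^2A_k^{2v'}$ has $L^{r/2}$ norm at most $\sum a_k^2$. The sum $\sum a_k^2Y_k^{2v}$ has mean $O(\sum a_k^2)$. Split it into boundedly many sums of independent terms. By Rosenthal's inequality, its $L^{r/2}$ norm is $O(\sum a_k^2+H^{2v}\max a_k^2)$. Finally, $H^va_k\lesssim\eps^{\mu'-v\mu}\|f\|_{L^u}$ by H\"older's inequality.
\end{proof}

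\begin{theorem}\label{thm:mom}
Let $K^{(n)}$ be built from $V_{\eps,\ell}$ and \eqref{eq:C}. For $n\ge1$, $r\ge2$ and $t\le1$, uniformly in $(\eps,\ell)$,
\begin{equation}\label{eq:mom}
\|K_t^{(n)}\|_r\lesssim\lambda(t)^n\Gamma_t,\qquad\|K_t^{(n)}\|_2\lesssim t^\kappa\lambda(t)^{n-1}\Gamma_t .
\end{equation}
If $\zeta\le\frac12$, $t'\le1$, $|t'-t|\le\zeta t$ and $|x'-x|+|y'-y|\le\zeta t^{1/\m}$, then
\begin{equation}\label{eq:holder}
\|K^{(n)}_{t'}(x',y')-K^{(n)}_t(x,y)\|_r\lesssim\zeta^\theta t^{n\kappa'}\Gamma_t(x-y),
\end{equation}
with $\theta$ independent of $r$. When $\eta=0$, the constants are $O(r^{n/2})$.

Moreover, let $K^{(n)}$ and $\tilde K^{(n)}$ correspond to $(\eps,\ell)$ and $(\eps,\tilde\ell)$. As $(\eps,\ell,\tilde\ell)\to0$,
\begin{equation}\label{eq:diff}
\|K^{(n)}_t(x,y)-\tilde K^{(n)}_t(x,y)\|_r\to0\qquad\text{for all }n,r,t,x,y .
\end{equation}
\end{theorem}

\begin{proof}
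We prove \eqref{eq:mom} by induction on $n$, together with the bound, for $n\ge2$,
\begin{equation}\label{eq:Cbound}
|C^{(n)}G_s|\lesssim s^{-1}\pi_n(s)\Gamma_s,\qquad s\le\tau_0 .
\end{equation}

\emph{Fluctuations.} By \eqref{eq:res}, Lemma \ref{lem:poinc} applies to $F=K_t^{(n)}(x,y)$ with $\Phi_k=\rho_\ell*\Psi_k$, where
\begin{equation}\label{eq:Psi}
\Psi_k(z)=\sum_{j=0}^{n-1}\int_0^tK^{(j),k}_{t-s}(x,z)K_s^{(n-1-j)}(z,y)\,ds
\end{equation}
and the superscript $k$ is absent in the Gaussian case. Resampling does not change laws. So with $h_t=\int_0^tg_s\,ds$, the induction hypothesis and \eqref{eq:3p} give, for every $r_1$,
\[
\|\Psi_k(z)\|_{r_1}\lesssim\lambda(t)^{n-1}\Gamma_t(x-y)\big(h_t(x-z)+h_t(z-y)\big).
\]
We have $\|h_t\|_{L^2}\lesssim t^{\kappa_0}$ because $d<2\m$, and likewise $\|h_t\|_{L^u}\lesssim t^{\kappa'}$. Thus $F-\E F$ satisfies both bounds in \eqref{eq:mom}. When $\eta=0$, each step of the induction costs a factor $O(\sqrt r)$.

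\emph{Means.} The mean vanishes for $n=1$. For $n\ge2$ it suffices to prove that
\begin{equation}\label{eq:Mbound}
|M_t|\lesssim\pi_n(t)\Gamma_t .
\end{equation}
First let $t\le\tau_0$, and consider a word of $M_t^0$. After integration in time, a letter $C^{(j)}$ contributes $O(\pi_j(t))$ by \eqref{eq:Cbound}. By \eqref{eq:V}, a letter $V$ contributes $O(\lambda(t))$ in $L^r$ and $O(t^\kappa)$ in $L^{p_0}$. The word contains either a counterterm or two letters $V$, and $p_0>2$. H\"older's inequality therefore gives $|M_t^0|\lesssim\pi_n(t)\Gamma_t$.

Next, the $L^2$ bounds for lower orders give $|B_{t,s}|\lesssim\pi_n(t\vee s)\Gamma_{t+s}$. Hence $|B_\tau|\lesssim\pi_n(\tau)\Gamma_\tau$ for all dyadic $\tau\in[\tau_0,1]$. For $s\le\tau_0$, the term $\tau$ of \eqref{eq:C} contributes to $|C^{(n)}G_s|$ at most a constant times
\[
\tau^{-1}\pi_n(\tau)(\tau/s)^{1-e_n(\tau)-\theta}\Gamma_s\le s^{-1}\pi_n(s)(s/\tau)^\theta\Gamma_s,
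\]
by \eqref{eq:gauge}. Summing over $\tau$ proves \eqref{eq:Cbound}, and hence \eqref{eq:Mbound} for $t\le\tau_0$.

For dyadic $t\ge\tau_0$, Lemma \ref{lem:E} and \eqref{eq:gauge} give
\begin{equation}\label{eq:scale}
|\mE_{t,\tau}B_\tau|\lesssim\Big(\frac t\tau\wedge\frac\tau t\Big)^\theta\pi_n(t)\Gamma_t,
\end{equation}
and we sum in \eqref{eq:mean}. A general time is $t=t_1+\dots+t_k+t'$, with $t_1>\dots>t_k\ge\tau_0$ dyadic and $t'<\tau_0$. Iterate \eqref{eq:cocycle} and merge consecutive factors $G$. This gives $|M_t|\lesssim(\pi_n(t')+\sum\pi_n(t_i))\Gamma_t\lesssim\pi_n(t)\Gamma_t$, and completes the induction.

\emph{Continuity.} We may assume that $\zeta$ is small. Let $s=\zeta^{(1\wedge\m)/2}t$. By \eqref{eq:chen} and \eqref{eq:mom}, up to errors $O((s/t)^{\kappa'}t^{n\kappa'}\Gamma_t)$ in $L^r$,
\[
K_t^{(n)}=G_sK^{(n)}_{t-s},\qquad K^{(n)}_{t'}=G_{s+t'-t}K^{(n)}_{t-s}.
\]
By \eqref{eq:H}, $|G_{s+t'-t}(x',z)-G_s(x,z)|\lesssim\zeta^{(1\wedge\beta)/2}\Gamma_s(x-z)$. This proves \eqref{eq:holder} when $y'=y$. For the increment in $y$, put $G_s$ on the right and use its symmetry.

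\emph{Differences.} We prove \eqref{eq:diff} by induction on $n$. By \eqref{eq:mom} and interpolation, it suffices to take $r=2$. Lemma \ref{lem:poinc} applies to $F=(K^{(n)}_t-\tilde K^{(n)}_t)(x,y)$ with
\[
\Phi_k=(\rho_\ell*\Psi_k-\Psi_k)+(\Psi_k-\tilde\Psi_k)+(\tilde\Psi_k-\rho_{\tilde\ell}*\tilde\Psi_k).
\]
Let $f(z)=\sup_k\|\Phi_k(z)\|_{r_1}$. The times $s\notin[\delta,t-\delta]$ in \eqref{eq:Psi} contribute $O(\delta^{\kappa_0})$ to $\|f\|_{L^2}$. The contribution of the other times is dominated by a multiple of $g_t(x-z)+g_t(z-y)$. It tends to zero for each $z$: use the induction hypothesis for the middle term, and \eqref{eq:holder} and \eqref{eq:H} for the outer ones. Hence $\|f\|_{L^2}\to0$, and so $\|F-\E F\|_2\to0$.

For the mean, let $t$ be dyadic and use \eqref{eq:mean}. By \eqref{eq:scale}, the scales $\tau<\delta$ contribute $O(\delta^\theta)$. For a fixed scale $\tau$, the exponent $e_n(\tau)$ is eventually $n\kappa$, and $B_\tau-\tilde B_\tau\to0$ pointwise by the induction hypothesis. So $\mE_{t,\tau}(B_\tau-\tilde B_\tau)\to0$ by dominated convergence. This proves \eqref{eq:diff} for dyadic $t$. It extends to finite sums of dyadic times by \eqref{eq:chen}, and to all $t$ by \eqref{eq:holder}.
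\end{proof}

\section{Summation of the expansion}\label{sec:sum}

Fix $T\ge1$. We introduce weights that absorb the growth of the noise at infinity:
\[
\begin{array}{lll}
\text{(A)}&\psi(x)=\jp x,&w_t(x,y)=\displaystyle\sup_{\phi(0)=x,\,\phi(t)=y}\exp\int_0^t\big(\jp{\phi(s)}-c|\dot\phi(s)|^{\m'}\big)ds,\\[3mm]
\text{(B)}&\psi(x)=1,&w_t(x,y)=1,\\[1mm]
\text{(C)}&\psi(x)=\log(3+|x|),&w_t(x,y)=(3+|x|+|y|)^{\nu t/(4T)}.
\end{array}
\]
For a kernel $K$, let $\nn K_t=\sup_{x,y}|K(x,y)|/\big(g^{\nu/2}_t(x-y)w_t(x,y)\big)$. For $t+s\le T$ and $k\ge0$,
\begin{equation}\label{eq:w}
\nn{KK'}_{t+s}\le C_*\nn K_t\nn{K'}_s,\qquad(1+t\psi(x))^ke^{-c\varrho_t(x-y)}\lesssim w_t(x,y),
\end{equation}
where $C_*$ does not depend on $c$. To check the first bound, use \eqref{eq:3p} for $g^{\nu/2}$. In (A), concatenating paths gives $w_t(x,z)w_s(z,y)\le w_{t+s}(x,y)$. In (C), the same holds up to a factor $C(\jp{x-z}\wedge\jp{z-y})^{\nu/4}$, which is integrable against the last factor of \eqref{eq:3p}.

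The second bound is clear in (B) and (C). In (A), at least a third of the segment from $x$ to $y$ lies in $\{|z|\ge|x|/2\}$, which gives the lower bound in
\begin{equation}\label{eq:wA}
e^{t\jp x/6-c\varrho_t(x-y)}\le w_t(x,y)\le C_Te^{t\jp x-\frac c2\varrho_t(x-y)}.
\end{equation}
For the upper bound, a path with $\sup|\phi-x|=R$ has exponent at most $t\jp x+tR-ct^{1-\m'}R^{\m'}$. In all three settings, $\nn{G_t}_t\le C_0$ for $t\le1$.

Almost surely, $V_{\eps,\ell}$ and $q_\eps$ are $O(\psi^b)$ for a fixed $b<1$. Indeed, Gaussian fields grow like $\sqrt{\log|x|}$, and in (A) we use $p>d$ and the Borel--Cantelli lemma. So $\nn{D_jG_s}_s\le Cs^{\theta-1}$, where $C$ depends on $(\eps,\ell)$ and on the sample but $\theta$ does not. The words with $l$ letters then have total norm at most $C^lt^{l\theta}(l!)^{-\theta}$. Hence $S$ converges absolutely, is continuous for $t>0$, and is a semigroup by \eqref{eq:chen}. A word of $K^{(n)}$ has at least $n\kappa'$ letters. So there is $\theta_0>0$ such that, for every $N$, almost surely,
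\begin{equation}\label{eq:qual}
\sup_{t\le1}t^{-(N+1)\theta_0}\nn{S_t-\Sigma_t}_t<\infty,\qquad\Sigma_t=\sum_{n\le N}K_t^{(n)}.
\end{equation}
We now make this uniform. Let $S^{\eps,\ell}$ be the semigroup built from $V_{\eps,\ell}$ and \eqref{eq:C}.

\begin{theorem}\label{thm:sum}
There is $\theta>0$ such that the variables $\sup_{t\le T}t^{-\theta}\nn{S^{\eps,\ell}_t-G_t}_t$ are tight. Consider two sequences $S$ and $\tilde S$ of these semigroups, realized on one probability space, for which \eqref{eq:diff} holds. Then $\sup_{t\le T}\nn{S_t-\tilde S_t}_t\to0$ in probability.
\end{theorem}

\begin{proof}
Fix $\vartheta\in(0,\kappa')$. In (C), where $\kappa'=\kappa>\frac12$, take $\vartheta>\frac12$. Let $\theta=\theta_0\wedge\frac12(\kappa'-\vartheta)$, and choose $N$ so that $\chi=(N+1)\theta$ satisfies $\chi\ge1$ and $2^\chi\ge4C_*(C_0+2)$. This choice does not involve $c$. We may thus take for $c$ a value for which Theorem \ref{thm:mom}, and the next step, hold for $n\le N$.

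\emph{Pathwise bounds.} Cover $(0,1]\times\X^2$ by boxes $\mQ=[\tau/2,\tau]\times Q\times Q'$, where $\tau$ is dyadic and $Q,Q'$ run over a tiling by cubes of side comparable to $\tau^{1/\m}$. Let
\[
Z_\mQ=\sup_\mQ\frac{|K_t^{(n)}(x,y)|}{t^{n\kappa'}\Gamma_t(x-y)},\qquad W_\mQ=\sup_\mQ\ t^{-1}\jp x\big(1+t^{-\frac1\m}|x-y|\big).
\]
By \eqref{eq:mom}, \eqref{eq:holder} and Kolmogorov's criterion on the rescaled box, $\|Z_\mQ\|_r\le C_r$ for all $r$. In (C), $C_r=O(r^{n/2})$. The number of boxes with $W_\mQ\le R$ is polynomial in $R$.

A union bound shows that $\sup_\mQ Z_\mQ W_\mQ^{-\delta}$ is tight for each $\delta>0$. In (C), it shows that $\sup_\mQ Z_\mQ/\log^{n\vartheta}(3+W_\mQ)$ is tight. In all settings we obtain, with tight $Z$,
\[
|K_t^{(n)}(x,y)|\le Zt^{n\theta}(t\psi(x))^{n\vartheta}g_t^{\nu/2}(x-y)e^{-c\varrho_t(x-y)} .
\]
For $K^{(n)}-\tilde K^{(n)}$, the same union bound controls all but finitely many boxes. On each of those, $Z_\mQ\to0$ in probability by \eqref{eq:diff} and \eqref{eq:holder}. By \eqref{eq:w}, we conclude that for $1\le n\le N$ and $t\le1$,
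\[
\nn{K_t^{(n)}}_t+\nn{\tilde K_t^{(n)}}_t\le Zt^{n\theta},\qquad\nn{K_t^{(n)}-\tilde K_t^{(n)}}_t\le\Delta\,t^{n\theta},
\]
where $Z$ is tight and $\Delta\to0$ in probability.

\emph{Doubling.} Let $E_t=S_t-\Sigma_t$ and $f(t)=t^{-\chi}\nn{E_t}_t$. By \eqref{eq:qual}, $f\le f_0$ on $(0,1]$ for some finite $f_0$. From $S_{2t}=S_t^2$ and \eqref{eq:chen},
\begin{equation}\label{eq:double}
E_{2t}=\Sigma_tE_t+E_t\Sigma_t+E_t^2+\sum_{j,k\le N,\ j+k>N}K_t^{(j)}K_t^{(k)} .
\end{equation}
For $t\le t_*(Z)$ we have $\nn{\Sigma_t}_t\le C_0+1$. By the choice of $\chi$, it follows that $f(2t)\le\frac12f(t)+C_Z$ whenever $\nn{E_t}_t\le1$. Decrease $t_*$ so that $2C_Zt_*^\chi\le\frac12$.

Fix $t\le t_*$, take $j$ with $2^{-j}f_0\le\frac12$, and let $t_i=2^{i-j}t$. By induction on $i\le j$,
\[
f(t_i)\le2^{-i}f_0+2C_Z,\qquad\nn{E_{t_i}}_{t_i}\le2^{-j}f_0+2C_Zt^\chi\le1 .
\]
Letting $j\to\infty$ gives $f(t)\le2C_Z$, a bound independent of $f_0$.

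Now subtract the identities \eqref{eq:double} for $S$ and $\tilde S$. The bounded function $f_1(t)=t^{-\chi}\nn{E_t-\tilde E_t}_t$ satisfies $f_1(2t)\le\frac12f_1(t)+C_Z'\Delta$ for $t\le t_*$. Hence $f_1\le2C_Z'\Delta$ on $(0,t_*]$. Both conclusions follow for $t\le t_*$, and then for $t\le T$ from $S_t=(S_{t/k})^k$ with $k=\lceil T/t_*\rceil$.
\end{proof}

\section{Convergence and optimality}\label{sec:conv}

Let $C_\eps=\sum_nC^{(n)}$ be the counterterm \eqref{eq:C} for the parameters $(\eps,0)$. Let $S^\eps$ be the fundamental solution of \eqref{eq:main}, with the untruncated potential. The exponent $p_*$ arises when we restore the large values $U=q_\eps-V_\eps$.

From now on, $g=g^{\nu/2}$ and $h_t=\int_0^tg_s\,ds$. In (A), let $L\ge1$ be dyadic, $Q_L=[-L,L]^d$ and $\Lambda_L=L^{\m'}$. In (B), take only $L=1$, with $Q_1=\Tm^d$ and $\Lambda_1=1$.

\begin{lemma}\label{lem:kato}
Under \eqref{eq:tail}, as $\eps\to0$,
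\[
\xi:=\sup_L\,\sup_x\int_{Q_L}h_{1/\Lambda_L}(x-z)|U(z)|\,dz\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $\bar q_k$ be the supremum of $|q|$ on $k+[0,1)^d$ and $Y_k=\bar q_k1_{\bar q_k>H}$. Then $\eps^{-d/2}\E Y_k\lesssim\eps^{\theta_1}$, where $\theta_1=\mu(p_0-1)-d/2>0$. On the cell $\eps(k+[0,1)^d)$, we have $|U|\le\eps^{-d/2}Y_k+C\eps^{\theta_1}$.

The integral of $\eps^{-d/2}h_{1/\Lambda_L}$ over any cube of side $2\eps$ is at most a constant times
\[
a_L:=\eps^{-\frac d2}\int_0^{1/\Lambda_L}1\wedge(\eps^ds^{-\alpha})\,ds\lesssim\eps^{d(\zeta-\frac12)}\Lambda_L^{\alpha\zeta-1},\qquad0\le\zeta<1,\quad\alpha\zeta\le1 .
\]
We claim that
\begin{equation}\label{eq:count}
\sum_L(L/\eps)^da_L^p\lesssim1 .
\end{equation}
In (B), take $\zeta=\frac12+\frac1p$; the condition $\alpha\zeta\le1$ is exactly $p\ge p_*$. In (A), we have $p\kappa_0\ge d>\alpha$, so we may take $\zeta=\frac12+\frac1p\pm\delta$ with $\delta$ small. Since $d+\m'\alpha=d\m'$, this gives
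\[
(L/\eps)^da_L^p\lesssim L^{\m'(d-p\kappa_0)}\big(\eps L^{\frac1{\m-1}}\big)^{\pm dp\delta}\le\big(\eps L^{\frac1{\m-1}}\big)^{\pm dp\delta}.
\]
Choosing the better sign for each $L$ proves \eqref{eq:count}.

Fix $\delta>0$. The probability that $a_LY_k>\delta$, for some $L$ and some cell meeting $Q_L$, is at most
\[
C\delta^{-p}\,\sup_{s\ge H}s^p\,\P(\bar q>s)\,\sum_L(L/\eps)^da_L^p .
\]
This tends to zero, so we may replace $Y_k$ by $Y_k1_{a_LY_k\le\delta}$ in the estimate for $Q_L$.

Since $h$ is radially decreasing, it suffices to consider $x\in Q_L$. Uniformly for $x$ in a given cell, the integral is at most $C\eps^{\theta_1}$ plus a sum of finitely dependent terms. These lie in $[0,C\delta]$ and have total mean $O(\eps^{\theta_1}/\Lambda_L)$. For independent terms in $[0,b]$ with total mean $m$, Chernoff's bound gives $\P(\text{sum}\ge Jb)\le(3m/(Jb))^J$. So our sum exceeds $C'J\delta$ with probability $O_\delta((\eps^{\theta_1}/\Lambda_L)^J)$. Take $J>d\vee(d/\theta_1)$, and sum over the $O((L/\eps)^d)$ cells and over $L$. As $\delta$ is arbitrary, the lemma follows.
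\end{proof}

\begin{theorem}\label{thm:conv}
Let $d<2\m$, in any of the settings \emph{(A)}, \emph{(B)}, \emph{(C)}.
\begin{itemize}
\item[(i)] $C_\eps$ is a deterministic differential operator of order at most $d-\m$, and is zero if $d<\m$. Its coefficient of $\partial^a$ is $O(\eps^{|a|-\m})$. For $P=(-\Delta)^{\m/2}$ it has constant coefficients and only terms of even order. For $P=-\nabla\cdot A\nabla$ it is a function.
\item[(ii)] As $\ell\to0$, the renormalized semigroups $S^{0,\ell}$ with potential $\sigma\rho_\ell*\dot W$ converge in probability to a semigroup $S$ of continuous kernels. It depends on $q$ only through $\sigma$, and $\nn{S_t-G_t}_t=O(t^\theta)$ almost surely.
\item[(iii)] As $\eps\to0$, $S^\eps$ converges in law to $S$ in $C((0,\infty)\times\X^2)$. The solution $u_\eps=S^\eps u_0$ of \eqref{eq:main} converges in law to $u=Su_0$. This holds in $C((0,\infty)\times\X)$ for $u_0\in L^1+L^\infty$, and in $C([0,\infty);L^2_{\rm loc})$ for $u_0\in L^2$.
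\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{eq:C}, from $e_n(\tau)\ge2\kappa$ and \eqref{eq:orders}, and from $|B_\tau|\lesssim\Gamma_\tau$. By Theorems \ref{thm:mom} and \ref{thm:sum} with $\eps=0$, the family $S^{0,\ell}$ is Cauchy in probability for the norm $\sup_{t\le T}\nn\cdot_t$. By \eqref{eq:orders}, its counterterms do not depend on the choice of $\kappa$. This proves (ii).

For (iii), we use the seminorms
\[
[K]=\sup\big\{|K_t(x,y)|/g_t^{\nu/4}(x-y):\ t\le T,\ |x|\le R,\ y\in\X\big\}.
\]
They control the three topologies in the statement, and $[K]\lesssim\sup_{t\le T}\nn{K_t}_t$. By Theorems \ref{thm:mom} and \ref{thm:sum}, $[S^{\eps,0}-S^{\eps,\ell}]\to0$ in probability as $(\eps,\ell)\to0$. By the approximation theorem for weak convergence \cite[Theorem 3.2]{Bi}, it remains to compare $S^{\eps,\ell}$ with $S^{0,\ell}$ for fixed $\ell$, and $S^\eps$ with $S^{\eps,0}$.

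\emph{Fixed mollification.} As $\eps\to0$, $V_{\eps,\ell}$ converges in law to $V_{0,\ell}$ in $C(\X)$. Indeed, tightness follows from \eqref{eq:V} and its analogue for $\nabla V_{\eps,\ell}$. Finite-dimensional distributions converge by the central limit theorem for finitely dependent variables, since the truncation error has variance $O(\E\{\bar q^2;\bar q>H\})$. For Gaussian $q$, they converge because the covariances do.

Along any sequence $\eps\to0$, realize this convergence almost surely. By \eqref{eq:V}, it then holds pointwise in every $L^r$. For small $\eps$, the scale $\tau_0$ is fixed and $e_n(\tau)=n\kappa$ for all $\tau\ge\tau_0$. By induction on $n$ and dominated convergence, the coefficients of $C^{(n)}$ converge pointwise and boundedly, and $K_t^{(n)}(x,y)$ converges in every $L^r$. Theorem \ref{thm:sum} gives $[S^{\eps,\ell}-S^{0,\ell}]\to0$ in probability in this coupling.

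\emph{Large values.} There is nothing to prove when $q$ is Gaussian or bounded. Otherwise, regrouping the absolutely convergent Duhamel series gives
\begin{equation}\label{eq:pert}
S^\eps_t-S_t^{\eps,0}=\sum_{k\ge1}\int_{s_0+\dots+s_k=t}S^{\eps,0}_{s_0}US^{\eps,0}_{s_1}\cdots US^{\eps,0}_{s_k}.
\end{equation}
Let $U_L=|U|1_{Q_L}$. For $s,s'\le T$ we have $g_{s+s'}\lesssim g_s*g_{s'}$, as is seen by restricting the convolution to the core of the narrower factor. So the integral of $g_s*U_L(x)$ over any time interval of length at most $1/\Lambda_L$ is $O(\xi)$. For fixed $\delta>0$, \eqref{eq:3p} therefore gives
\begin{equation}\label{eq:kato}
\int_0^t\!\!\int e^{\delta\Lambda_L(t-s)}g_{t-s}(x-z)U_L(z)g_s(z-y)\,dz\,ds\le C_\delta\,\xi\,e^{\delta\Lambda_Lt}g_t(x-y).
\end{equation}
In (B), Theorem \ref{thm:sum} gives $|S_s^{\eps,0}|\le Zg_s$ with $Z$ tight. By \eqref{eq:kato}, the $k$th term of \eqref{eq:pert} is $O(Z(CZ\xi)^kg_t)$.

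In (A), Theorem \ref{thm:sum} and \eqref{eq:wA} give, with $Z$ tight,
\[
|S^{\eps,0}_s(z,z')|\le Ze^{s\jp z-\frac c2\varrho_s(z-z')}g_s(z-z').
\]
Let $|x|\le R$ and fix a dyadic $L_0\ge1\vee4R$. In the $k$th term, group the intermediate points $z_1,\dots,z_k$ according to the least dyadic $L\ge L_0$ for which they all lie in $Q_L$. If $L>L_0$, then $|z_i-x|\ge L/4$ for some $i$. Since $\varrho$ is subadditive, the product of the exponential factors is at most $Ce^{CL-2c_1\Lambda_L}$, with $c_1>0$ independent of $k$ and $L$. Iterating \eqref{eq:kato} with $\delta=c_1/T$ bounds the $k$th term by
\[
CZ(CZ\xi)^kg_t(x-y)\sum_Le^{CL-c_1\Lambda_L}.
\]
The last sum is finite because $\m'>1$.

In both settings, $[S^\eps-S^{\eps,0}]\lesssim Z^2\xi$ as soon as $CZ\xi\le\frac12$. Lemma \ref{lem:kato} concludes the proof.
\end{proof}

Part (ii) is the usual meaning of a renormalized solution of \eqref{eq:spde}. For $d<\m$ there is no counterterm, so $u$ is the Stratonovich solution of \cite{B} whenever the hypotheses of that paper hold. The limit is random if $\sigma>0$. Indeed, for a test function $\phi$, passing to the limit in the Duhamel formula gives
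\[
S_t[\dot W+\phi]-S_t[\dot W]=\sigma\int_0^tS_{t-s}[\dot W]\,\phi\,S_s[\dot W+\phi]\,ds .
\]
By (ii), the right side does not vanish for small $t$ when $\phi\ne0$. If $S$ were deterministic, the left side would vanish by the Cameron--Martin theorem.

\paragraph{Optimality.}
We now take $P=(-\Delta)^{\m/2}$ and $q=\omega_k$ on $k+[0,1)^d$, where the $\omega_k$ are i.i.d., centered and bounded from below.

\begin{theorem}\label{thm:sharp}
\emph{(i)} Let $\X=\Tm^d$ and $\m<d<2\m$, or let $\X=\Rm^d$, $\m=2$ and $d\in\{2,3\}$. Consider counterterms with constant coefficients $O(\eps^{|a|-\m})$ and terms of even order $|a|<\m$. The convergence in Theorem \ref{thm:conv}(iii) holds for some such counterterms if and only if $s^{p_*}\P(\omega_0>s)\to0$.

\emph{(ii)} Let $\X=\Tm^d$, $d\ge2\m$ and $\omega_k=\pm1$. For any real constants $C_\eps$, every limit in law of $S_1^\eps$ in $C(\Tm^d\times\Tm^d)$ is zero.
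\end{theorem}

\begin{proof}
(i) Here $p_*>2$, so sufficiency follows from Theorem \ref{thm:conv}. Conversely, suppose that $s_j^{p_*}\P(\omega_0>s_j)\ge\delta>0$ with $s_j\to\infty$. Fix a large $a$, and choose $\eps=\eps_j$ with $s_j/2\le a\eps^{d/2-\m}\le s_j$. Call a cell \emph{high} if $q_\eps\ge a\eps^{-\m}$ on it. A given cell is high with probability at least $c_a\eps^{(\m-d/2)p_*}$, which is $c_a\eps^d$ on the torus and $c_a\eps^{2d}$ on $\Rm^d$.

On the torus, a high cell thus exists with probability bounded away from zero. Testing $q_\eps-P-C_\eps$ on a bump supported in that cell shows that its top eigenvalue is at least $(a-C)\eps^{-\m}$. For $a>C$, the $L^2$ operator norm of $S_1^\eps$ is therefore not tight.

On $\Rm^d$, with probability bounded away from zero, there is a high cell within distance $1/\eps$ of the origin. Brownian motion is in the middle of this cell at time $\frac12$, and stays in the cell until time $1$, with probability at least $e^{-C\eps^{-2}}$. Everywhere, $q_\eps-C_\eps\ge-C\eps^{-2}$. For $u_0=1$, the Feynman--Kac formula gives $u_\eps(1,0)\ge\exp((a/2-C)\eps^{-2})$, with $C$ independent of $a$. So $u_\eps(1,0)$ is not tight.

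(ii) Take $f=1+\delta\sum_k\omega_k\varphi(x/\eps-k)$, where $\varphi\ge0$ is a nonzero test function supported in $(0,1)^d$. In probability, $\eps^{d/2}\int q_\eps f^2\to2\delta\int\varphi$. On the other hand, $\int fPf\le C\delta^2\eps^{-\m}\le C\delta^2\eps^{-d/2}$. Fix $\delta$ small. With probability tending to one, the top eigenvalue of $q_\eps-P$ is then at least $c_2\eps^{-d/2}$, with $c_2>0$. Since $P\ge0$, a normalized top eigenfunction $\phi_\eps$ satisfies $\int q(x/\eps)\phi_\eps^2\,dx\ge c_2$.

Suppose that $S_1^\eps$ converges in law along a sequence. By Skorokhod's theorem, and after passing to a subsequence, we may assume that almost surely $S_1^\eps$ converges uniformly, $q(\cdot/\eps)\to0$ weakly, and the last inequality eventually holds. Where the limit is nonzero, the functions $\phi_\eps=\|S_1^\eps\|^{-1}S_1^\eps\phi_\eps$ are relatively compact in $C(\Tm^d)$. Then $\int q(x/\eps)\phi_\eps^2\,dx\to0$, which is a contradiction.
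\end{proof}

\paragraph{Green's functions and a localization lemma.}
The bounds \eqref{eq:H} are classical in the following cases.
\begin{itemize}
\item For $(-\Delta)^{\m/2}$, one has $|\partial^aG_1(x)|\lesssim\jp x^{-d-\m}$ for all $a$, with an extra factor $\jp x^{-1}$ for the gradient. Scaling gives \eqref{eq:H} with $\nu=\m$, $c=0$ and any non-integer $\beta<\m$.
\item For symmetric uniformly elliptic differential operators with $C_b^\infty$ coefficients, \eqref{eq:H} holds with $c>0$, any $\nu$ and any non-integer $\beta<\m$ \cite[Chapter 9]{F}.
\item For $-\nabla\cdot A\nabla$, it holds with $c>0$, any $\nu$ and some $\beta\in(0,1)$, by the estimates of Nash and Aronson and their time derivatives \cite{A,Da}. We take $\nu>2$.
\end{itemize}
Periodization gives the corresponding bounds on the torus. It remains to justify \eqref{eq:loc}.

\begin{lemma}\label{lem:loc}
The bound \eqref{eq:loc} holds for $\mL_e$ and for its two variants.
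\end{lemma}

\begin{proof}
Choose $\gamma\in(\m(1-e),\beta)$ with no integer in $[\m(1-e),\gamma]$. Then $(B-\mL_eB)G_{s'}(z,y)$ is the integral in $w$ of $B(z,z+w)$ times the Taylor remainder of $G_{s'}(\cdot,y)$ between $z$ and $z+w$. By \eqref{eq:H}, this remainder is at most a constant times
\[
\big(|w|s'^{-\frac1\m}\big)^\gamma\Gamma_{s'}(z-y)+1_{|w|^\m>s'}\Gamma_{s'}(z+w-y).
\]
Since $\gamma<\nu$, we have $\int|w|^\gamma\Gamma_\tau(w)\,dw\lesssim\tau^{\gamma/\m}$. Moreover, for $s'\ge\tau$,
\begin{equation}\label{eq:far}
1_{|w|^\m>s'}\Gamma_\tau(w)\lesssim(\tau/s')^{\frac\nu\m}\Gamma_{s'}(w).
\end{equation}
So $|(B-\mL_eB)G_{s'}|\lesssim(\tau/s')^{\gamma/\m}\Gamma_{s'}$, which gives \eqref{eq:loc}.

For $P=(-\Delta)^{\m/2}$, we must also bound $G_s(b_a-\bar b_a)\partial^aG_{s'}$, where $\bar b_a$ is the mean of $b_a$. Fix $k$ with $2k\ge\m$. By periodicity, $b_a-\bar b_a=\eps^{2k}\Delta^k\tilde b$ with $|\tilde b|\lesssim\tau^{|a|/\m}$. Integrating by parts and using $\eps^\m\le2\tau$ gives the bound $(\tau/(s\wedge s'))^{(2k+|a|)/\m}\Gamma_{s+s'}$.

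For $P=-\nabla\cdot A\nabla$, let $f=G_s(x,\cdot)$, $f'=G_{s'}(\cdot,y)$ and $R^2=s\wedge s'$. Since $B$ is symmetric,
\[
G_s(B-b_0)G_{s'}(x,y)=-\frac12\iint B(z,z+w)\big(f(z+w)-f(z)\big)\big(f'(z+w)-f'(z)\big)\,dz\,dw .
\]
By \eqref{eq:far}, the region $|w|>R$ contributes $O(\tau R^{-2}\Gamma_{s+s'})$. For the rest, tile $\X$ by cubes $Q$ of side comparable to $R$, and let $Q'\subset Q''$ be the $R$- and $2R$-neighborhoods of $Q$. Since $Pf=-\partial_sG_s(x,\cdot)$, Caccioppoli's inequality and \eqref{eq:H} give
\[
\int_{Q'}|\nabla f|^2\lesssim\int_{Q''}\big(R^{-2}f^2+|f||Pf|\big)\lesssim R^{-2}|Q|\sup_{z\in Q''}\Gamma_s(x-z)^2,
\]
and similarly for $f'$. Apply the Cauchy--Schwarz inequality on each cube and sum over the cubes. For $|w|\le R$, the integral in $z$ is then $O(|w|^2R^{-2}\Gamma_\tau(w)\Gamma_{s+s'}(x-y))$. Integrating in $w$ gives $O(\tau R^{-2}\Gamma_{s+s'})$. Hence \eqref{eq:loc} holds for every $\gamma<2$.
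\end{proof}

\end{document}
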